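\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\begin{document}
\title[A short proof of flexibility of entropies]{A short proof of
flexibility of entropies for piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsed\`a, Misiurewicz and P\'erez proved that any numbers $a,b$ with
$0<b\le a\le\log2$ are the topological and metric entropies of some
piecewise expanding unimodal map, and that for $a>\frac12\log2$ a
mixing skew tent map can be used. We give a short proof of both
statements. It needs no kneading theory, no formula for the invariant
density, and no description of the curves of constant entropy.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

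The \emph{flexibility} program of Katok (see~\cite{BKRH}) asks whether
the evident relations between dynamical invariants in a class of
systems are the only ones. For a piecewise expanding unimodal map, the
topological entropy $a$ and the entropy $b$ of the absolutely
continuous invariant probability measure satisfy $0<b\le a\le\log2$.
Alsed\`a, Misiurewicz and P\'erez~\cite{AMP} showed that every such
pair occurs (Theorem~\ref{flex-uni}), and that it occurs for a mixing
skew tent map if $a>\frac12\log2$ (Theorem~\ref{flex-skew}). The
purpose of this note is to simplify their proof.

That proof follows a curve of skew tent maps with constant topological
entropy. The existence of this curve, its behavior at infinity, and
the constancy of the kneading sequence along it come from the work of
Misiurewicz and Visinescu~\cite{MV}. The metric entropy is controlled
by the series of Ito, Tanaka and Nakada~\cite{ITN} for the invariant
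density. This series is used to show that the density varies
continuously and that it tends to $1$ along the curve.

We use neither~\cite{MV} nor~\cite{ITN}. Instead of following a curve,
we apply the Poincar\'e--Miranda Theorem to an explicit rectangle of
parameters. The continuity of both entropies, as well as mixing, comes
from one observation: the second iterate of our map either sends an
interval onto the whole space or has at most two laps on it. Finally,
maps with small metric entropy are found without looking at the
density. By the Rohlin formula, a steep lap must have small measure,
since otherwise the entropy would exceed $\log2$.

Several ingredients have precedents. Topological arguments on a cube
of parameters appear in the flexibility papers~\cite{BKRH, E}. The
continuity of topological entropy is known for all unimodal maps of
positive entropy~\cite{M}; we include a direct proof of the case we
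need. Our proof of mixing is the classical one for tent maps. Our
bound on the invariant measure is a relative of the Lasota--Yorke
inequality~\cite{LaY} and of the growth lemmas for billiards~\cite{CM};
sums of reciprocals of slopes play a similar role in~\cite{EG}.
From~\cite{AMP} we keep two ideas: a lap of small measure forces small
entropy, and a square root construction reduces
Theorem~\ref{flex-uni} to Theorem~\ref{flex-skew}. We do not recover
the finer results of~\cite{AMP} on densities.

Section~\ref{s-def} introduces the family of maps and lists the
standard facts that we use. Section~\ref{s-laps} contains the
observation about the second iterate. We deduce from it the continuity
of topological entropy in Section~\ref{s-top} and of metric entropy in
Section~\ref{s-metric}. Small metric entropy is obtained in
Section~\ref{s-small}, and the square root is constructed in
Section~\ref{s-root}. The two theorems are stated and proved in
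Section~\ref{s-main}.

\section{Definitions}\label{s-def}

All maps are continuous, all intervals are closed and nondegenerate,
and ``linear'' means affine. A \emph{lap} is a maximal interval of
monotonicity. A map of an interval into itself is \emph{unimodal} if
it has two laps and increases on the left one. It is \emph{piecewise
expanding} if the interval splits into finitely many intervals on each
of which the map is $C^2$ with derivative larger than $1$ in absolute
value. A piecewise expanding unimodal map $f$ has exactly one
absolutely continuous invariant probability measure, or
\emph{acip}~\cite{LaY, LiY}. We denote it by $\mu$, its entropy by
$h_\mu(f)$, the topological entropy by $h(f)$, and the Lebesgue
measure by $\lambda$.

A \emph{skew tent map} is a unimodal map that is linear on both laps.
For $r\ge1$ and $\frac12\le u\le1$ put
\[
t=\Bigl(1+\frac1r\Bigr)^u,\qquad s=rt,\qquad c=1-\frac1t,
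\]
and define $f=f_{r,u}$ by
\[
f(x)=\begin{cases}
1-s(c-x)&\text{if $0\le x\le c$,}\\
t(1-x)&\text{if $c\le x\le1$.}
\end{cases}
\]
The slopes are $s$ and $-t$, where $s\ge t>1$. We have $f(c)=1$ and
$f(1)=0$, and the point $p=t/(t+1)>\max(c,\frac12)$ is fixed. Since
\[
1-f(0)=r(t-1)=r(t^2-1)(1-p)
\qquad\text{and}\qquad t\le1+\frac1r\le t^2,
\]
we get
\begin{equation}\label{e-f0}
0\le f(0)\le p,\qquad f(0)=0\ \text{ if }u=1,\qquad
f(0)=p\ \text{ if }u=\tfrac12.
\end{equation}
Thus $f$ is a piecewise expanding skew tent map of $[0,1]$, and in the
uniform topology it depends continuously on $(r,u)$. Each iterate of
$f$ is linear on each of its laps. We also put
\[
\theta=\frac1t\Bigl(\frac1s+\frac1t\Bigr)=\Bigl(1+\frac1r\Bigr)^{1-2u},
\]
so that $\theta<1$ if $u>\frac12$.

Besides basic properties of entropy, including the Variational
Principle, we use three standard facts.

\smallskip
\emph{Laps and horseshoes} (\cite{MS}, \cite[Chapter~4]{ALM}). If $g$
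is piecewise monotone and $g^n$ has $\ell_n$ laps, then
$h(g)=\lim\frac1n\log\ell_n=\inf\frac1n\log\ell_n$. If an interval $K$
contains $N$ intervals with disjoint interiors, and the image of each
of them under $g$ contains $K$, then $h(g)\ge\log N$.

\smallskip
\emph{The Rohlin formula} (\cite{P, R}). The entropy of the acip is
$\int\log|f'|\,d\mu$. For $f=f_{r,u}$ this reads
\begin{equation}\label{e-rohlin}
h_\mu(f)=m\log s+(1-m)\log t,\qquad\text{where } m=\mu([0,c]).
\end{equation}

\emph{The Poincar\'e--Miranda Theorem} (see~\cite{Ku}). Let $\Phi$ and
$\Psi$ be continuous real functions on a closed rectangle. If
$\Phi\le0$ on the bottom side, $\Phi\ge0$ on the top side, $\Psi\le0$
on the left side and $\Psi\ge0$ on the right side, then $\Phi$ and
$\Psi$ have a common zero.

\section{Laps of the second iterate}\label{s-laps}

In Sections~\ref{s-laps}--\ref{s-small} we write $f=f_{r,u}$ and
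$g=f^2$.

\begin{lemma}\label{two-laps}
If $J$ is an interval and $g(J)\ne[0,1]$, then $g|_J$ has at most two
laps, and the reciprocals of the absolute values of its slopes on
these laps add up to at most $\theta$.
\end{lemma}

\begin{proof}
If $c$ belonged to both $J$ and $f(J)$, then $f(J)$ would contain
$[c,1]$, and $g(J)$ would be $[0,1]$. Hence on one of the intervals
$J$, $f(J)$ the map $f$ is linear, with slope at least $t$ in absolute
value. On the other one it has at most two laps, and the reciprocals
of the absolute values of the slopes add up to at most
$\frac1s+\frac1t$.
\end{proof}

\begin{lemma}\label{mixing}
If $u>\frac12$, then $f$ is topologically mixing.
\end{lemma}

\begin{proof}
By Lemma~\ref{two-laps}, $\lambda(J)\le\theta\lambda(g(J))$ unless
$g(J)=[0,1]$. Since $\theta<1$, every interval is mapped onto $[0,1]$
by some iterate of $f$, and then by all later ones.
\end{proof}

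Call a lap $J$ of $g^n$ \emph{long} if $g^{n+1}(J)=[0,1]$. The laps of
$g^{n+1}$ contained in $J$ correspond to the laps of $g$ on $g^n(J)$.
There are at most four of them, and if $J$ is not long, then
Lemma~\ref{two-laps} applies to $g^n(J)$ and there are at most two. In
the next two sections we count these laps, first without weights and
then with weights.

\section{Continuous dependence of topological entropy}\label{s-top}

\begin{theorem}\label{cont-top}
The entropy $h(f_{r,u})$ is a continuous function on
$[1,\infty)\times[\frac12,1]$. It equals $\log t$ if $r=1$, equals
$\log2$ if $u=1$, and is at most $\frac12\log2$ if $u=\frac12$.
\end{theorem}

\begin{proof}
Let $\ell_n$ be the number of laps of $g^n$, and let
$V_n=\int|(g^n)'|\,d\lambda$ be its variation. By the Bounded
Convergence Theorem, $V_n$ is continuous in $(r,u)$, because
$(g^n)'(x)$ is continuous at a given parameter whenever
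$x,f(x),\dots,f^{2n-1}(x)$ all differ from $c$. We will show that
$\frac1n\log V_n$ converges uniformly to $h(g)=2h(f)$.

Let $N_0=1$, and for $k\ge1$ let $N_k$ be the number of long laps of
$g^{k-1}$. Then $\ell_k\le2\ell_{k-1}+2N_k$, so
\begin{equation}\label{e-laps}
\ell_n\le2\sum_{k=0}^n2^{n-k}N_k.
\end{equation}
The map $g^k$ sends $N_k$ intervals with disjoint interiors onto
$[0,1]$. Therefore $N_k\le e^{kh(g)}$ and $N_kV_{n-k}\le V_n$.
By~\eqref{e-f0}, the images of $[0,c]$ and $[c,p]$ under $f$ both
contain $[p,1]$, so their images under $g$ both contain $[0,p]$.
Therefore $2\le e^{h(g)}$ and $V_j\ge2^jp\ge2^{j-1}$. It follows that
every term $2^{n-k}N_k$ in~\eqref{e-laps} is at most $e^{nh(g)}$ and
at most $2V_n$. Since $e^{nh(g)}\le\ell_n$ and $V_n\le\ell_n$, we
obtain
\[
\max\bigl(e^{nh(g)},V_n\bigr)\le\ell_n\le
4(n+1)\min\bigl(e^{nh(g)},V_n\bigr).
\]
Thus $|h(g)-\frac1n\log V_n|\le\frac1n\log(4n+4)$ for all parameters,
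which proves continuity.

If $r=1$, then $V_n=t^{2n}$, so $h(f)=\log t$. If $u=1$, then
by~\eqref{e-f0} both laps of $f$ are mapped onto $[0,1]$, so
$h(f)=\log2$. If $u=\frac12$, then by~\eqref{e-f0} the map $f$
exchanges $[0,p]$ and $[p,1]$. These intervals are then invariant for
$g$, which has two laps on each of them. Hence $\ell_n\le2^{n+1}$ and
$h(g)\le\log2$.
\end{proof}

\section{Continuous dependence of metric entropy}\label{s-metric}

\begin{lemma}\label{bounded}
If $u>\frac12$, then $\mu\le M\lambda$, where $M=8s^2/(1-\theta)$.
\end{lemma}

\begin{proof}
Give each lap $J$ of $g^n$ the weight $w(J)=1/|(g^n)'|_J|$, and let
$Z_n$ be the sum of these weights. If $J$ is not long, then by
Lemma~\ref{two-laps} the laps of $g^{n+1}$ in $J$ have total weight at
most $\theta w(J)$. If $J$ is long, their total weight is at most
$4w(J)$, and $w(J)\le s^2\lambda(J)$, because
\[
1=\lambda(g^{n+1}(J))\le s^2\lambda(g^n(J))=s^2\lambda(J)/w(J).
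\]
Summing over $J$ gives $Z_{n+1}\le\theta Z_n+4s^2$. As $Z_0=1$, we get
$Z_n\le M/2$ for all $n$.

For a Borel set $A$ we have $\lambda(g^{-n}(A))\le Z_n\lambda(A)$ and
$\lambda(f^{-1}(A))\le2\lambda(A)$. Hence $f^k_*\lambda\le M\lambda$
for all $k$. Any weak-$*$ accumulation point of the averages
$\frac1n\sum_{k<n}f^k_*\lambda$ is an invariant probability measure
with the same bound, so it is $\mu$.
\end{proof}

\begin{theorem}\label{cont-metric}
The entropy of the acip of $f_{r,u}$ is a continuous function on
$[1,\infty)\times(\frac12,1]$.
\end{theorem}

\begin{proof}
Take a sequence of parameters converging in this set. The
corresponding maps $f_j$, with turning points $c_j$ and acips $\mu_j$,
converge uniformly to the limit map $f$. By Lemma~\ref{bounded}, there
is a constant $C$ with $\mu_j\le C\lambda$ for all $j$. Every weak-$*$
accumulation point of $(\mu_j)$ is $f$-invariant and bounded by
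$C\lambda$, so it is the acip $\mu$ of $f$. Thus $\mu_j\to\mu$.
Together with $\mu_j\le C\lambda$ and $c_j\to c$, this gives
$\mu_j([0,c_j])\to\mu([0,c])$. Now apply~\eqref{e-rohlin}.
\end{proof}

\section{Metric entropy is close to $0$}\label{s-small}

\begin{theorem}\label{small}
As $r\to\infty$, the entropy of the acip of $f_{r,u}$ tends to $0$,
uniformly in $u$.
\end{theorem}

\begin{proof}
Since $f$ is expanding on both laps, the partition $\{[0,c],(c,1]\}$
is a generator. From this and~\eqref{e-rohlin} we get
\[
m\log s\le h_\mu(f)\le-m\log m-(1-m)\log(1-m)\le\log2.
\]
As $s>r$, the outer terms give $m\le\log2/\log r$ for $r>1$. So $m$
tends to $0$ uniformly in $u$, and by the middle inequality so does
$h_\mu(f)$.
\end{proof}

\section{Square root}\label{s-root}

The following construction is the rectangular root
of~\cite[Section~6]{AMP} for a map that fixes its left endpoint. A
preliminary extension makes this one case sufficient. We allow
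arbitrary intervals as domains, since a linear change of coordinate
affects neither slopes nor entropies.

\begin{lemma}\label{root}
For every piecewise linear, piecewise expanding unimodal map $f$ there
is a map $F$ of the same kind whose topological and metric entropies
are half of those of $f$.
\end{lemma}

\begin{proof}
If the left endpoint is not fixed, extend $f$ to the left with slope
$2$ until the graph meets the diagonal. Every added point, except the
new fixed endpoint, eventually enters the old interval. So neither the
acip nor the entropies change, and we may assume that $f$ acts on
$[0,1]$ with $f(0)=0$.

Choose $q$ with $1<q<\min|f'|$. Let $A=[-1,0]$ and $B=[0,1/q]$, and
define
\[
F(x)=\begin{cases}
f(-x)/q&\text{if $x\in A$,}\\
-qx&\text{if $x\in B$.}
\end{cases}
\]
This is a piecewise linear, piecewise expanding unimodal map of
$A\cup B$, with $F(A)\subset B$ and $F(B)=A$. We have $F^2(x)=-f(-x)$
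on $A$ and $F^2(x)=f(qx)/q$ on $B$. Thus $F^2$ is linearly conjugate
to $f$ on both intervals, and $2h(F)=h(F^2)=h(f)$.

Let $\mu_A$ and $\mu_B$ be the images of the acip $\mu$ of $f$ under
$x\mapsto-x$ and $x\mapsto x/q$. The map $F$ sends each of these
measures to the other, so $\nu=\frac12(\mu_A+\mu_B)$ is the acip of
$F$, and $2h_\nu(F)=h_\nu(F^2)=h_\mu(f)$.
\end{proof}

\section{Main Theorems}\label{s-main}

We can now prove the two theorems of~\cite{AMP}.

\begin{MainTheorem}\label{flex-skew}
Let $\frac12\log2<a\le\log2$ and $0<b\le a$. Then some topologically
mixing, piecewise expanding skew tent map $f$, with acip $\mu$,
satisfies $h(f)=a$ and $h_\mu(f)=b$.
\end{MainTheorem}

\begin{proof}
By Theorem~\ref{small}, there is $R>1$ such that $h_\mu(f)\le b$
whenever $r=R$. By Theorem~\ref{cont-top} and compactness of $[1,R]$,
there is $u_0\in(\frac12,1)$ such that $h(f)<a$ whenever $u=u_0$ and
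$r\in[1,R]$. On the rectangle $[1,R]\times[u_0,1]$ consider
\[
\Phi(r,u)=h(f)-a,\qquad\Psi(r,u)=\min\bigl(h(f),b\bigr)-h_\mu(f),
\]
where $f=f_{r,u}$. These functions are continuous by
Theorems~\ref{cont-top} and~\ref{cont-metric}. On the four sides:
\begin{itemize}
\item if $u=u_0$, then $\Phi<0$;
\item if $u=1$, then $h(f)=\log2$, so $\Phi\ge0$;
\item if $r=1$, then $h_\mu(f)=\log t=h(f)$ by~\eqref{e-rohlin} and
Theorem~\ref{cont-top}, so $\Psi\le0$;
\item if $r=R$, then $h_\mu(f)\le b$, and $h_\mu(f)\le h(f)$ by the
Variational Principle, so $\Psi\ge0$.
\end{itemize}
The Poincar\'e--Miranda Theorem provides a common zero of $\Phi$ and
$\Psi$. The corresponding map has $h(f)=a$ and
$h_\mu(f)=\min(a,b)=b$, and it is mixing by Lemma~\ref{mixing}.
\end{proof}

\begin{MainTheorem}\label{flex-uni}
Let $0<b\le a\le\log2$. Then some piecewise expanding unimodal map
$f$, with acip $\mu$, satisfies $h(f)=a$ and $h_\mu(f)=b$.
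\end{MainTheorem}

\begin{proof}
Take $n\ge0$ with $\frac12\log2<2^na\le\log2$.
Theorem~\ref{flex-skew} gives a skew tent map with entropies $2^na$
and $2^nb$. Apply Lemma~\ref{root} to it $n$ times.
\end{proof}

\end{document}
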